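\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}[1]{{}^{\infty}#1^{\infty}}

\title[Infinite string bricks and interval exchanges]{Infinite string bricks and interval exchanges over arbitrary string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G10, 37E05, 68R15}
\keywords{String, Brick, Interval exchange, Gentle algebra, String algebra}

\begin{document}

\begin{abstract}
We classify the infinite string modules that are bricks over an arbitrary string algebra, and in particular over every gentle algebra. Such a brick either codes an orbit of an interval exchange without periodic points, or is obtained by an explicit substitution from a finite string brick over an algebra attached to the exchange. We deduce that a string algebra has either no infinite string bricks or continuum many, and that the second case occurs exactly when it has infinitely many brick bands.
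\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and outline}

A module is a \emph{brick} when all of its nonzero endomorphisms are invertible. Over a string algebra, a finite inspection decides whether a given finite string defines a brick. For an infinite string there are infinitely many conditions to satisfy, and it is not evident what the solutions are, or whether there are any.

Deaconu, Mousavand and Paquette \cite{DMP} found all the solutions over the double-Kronecker gentle algebra. They are given by Sturmian words, that is, by cutting words of lines of irrational slope. Over other gentle algebras, they treated the strings that are words in two suitable bands. Kuber and Sengupta \cite{KS} then translated the brick condition over any string algebra into a condition on binary words accepted by an automaton, and derived the Sturmian description from it. Their result is a criterion to be tested on a given string. It does not construct the strings that pass the test, or determine the algebras for which they exist.

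In this paper we solve both problems for all string algebras $A=kQ/I$. The role of an irrational slope is played by a weighting $r$ of the arrows of $Q$, which defines an interval exchange without periodic points. The role of the characteristic Sturmian word is played by a set of at most $2|Q_0|$ \emph{characteristic strings}, counted up to inversion. These are the vertices of a new finite dimensional string algebra $A_r$, which is gentle if $A$ is. Theorem~\ref{thm:main} says that the infinite string bricks over $A$ are exactly the codings of the two-sided orbits of these exchanges, together with the infinite strings obtained from \emph{finite} string bricks over the algebras $A_r$ by substituting characteristic strings for vertices. After a normalization, this description is unique. For the double-Kronecker algebra, $A_r$ is a Nakayama algebra with four vertices, and its strings give the list in \cite{DMP}.

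It is observed in \cite{DMP} that a gentle algebra with an infinite string brick has a generic brick, or equivalently a brick band, and that the converse fails. Theorem~\ref{thm:existence} gives the exact condition for every string algebra: there must be infinitely many brick bands. This is also equivalent to the existence of a single brick band of length greater than $2|Q_0|$, and to the non-vanishing of an explicit bilinear form. When it holds, there are continuum many infinite string bricks.

Section~\ref{sec:walks} develops the combinatorics of walks and flows, and Section~\ref{sec:strings} collects what we need about string modules. Section~\ref{sec:main} proves the classification, gives examples, and discusses the earlier work behind our method. Section~\ref{sec:bands} treats the existence question.

\section{Some combinatorics on walks and flows}\label{sec:walks}

\subsection{Generalities on walks}

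Let $Q$ be a finite quiver. A \emph{letter} $c$ is either an arrow, called \emph{direct} and given the sign $\eps(c)=1$, or the formal inverse of an arrow, called \emph{inverse} and given the sign $\eps(c)=-1$. Over each vertex we place two \emph{states}, exchanged by an involution $p\mapsto\bar p$. A \emph{choice of sides} assigns to each letter $c$ a state $s(c)$ over its starting vertex, so that distinct letters of the same sign receive distinct states. We put $t(c)=\overline{s(c^{-1})}$, and say that $c$ \emph{leaves} $s(c)$ and \emph{enters} $t(c)$. Thus each state is left by at most one letter of each sign, and is entered by at most one letter of each sign. Fix a choice of sides.

A \emph{walk} $w$ consists of a nonempty interval $E\subseteq\mathbb Z$, states $p_i$ for $i\in E$, and a letter $c_i$ leaving $p_{i-1}$ and entering $p_i$ whenever $i-1,i\in E$. A walk of length zero is just a state. Walks are considered up to a shift of the indices. The elements of $E\cup(E+1)$ are the \emph{slots} of $w$, so that $p_i$ lies between the slots $i$ and $i+1$. We put $\eps_i=\eps(c_i)$ if the slot $i$ carries a letter. The remaining slots, of which there are at most two, are the \emph{end slots}, and for them we put $\eps_i=0$.

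The inverse walk $w^{-1}$ has the states $\bar p_i$ and the letters $c_i^{-1}$ in the opposite order. We always have $w\neq w^{-1}$, since a reflection of $E$ would fix the position of a state or of a letter.

A walk is \emph{periodic} if $E=\mathbb Z$ and, for some $n>0$, we have $c_{i+n}=c_i$ for all $i$. It has a \emph{periodic end} if such an equality of letters holds for all sufficiently large $i$, or for all sufficiently small $i$. It is \emph{aperiodic} if it has no periodic end. It is a \emph{zigzag} if it has no infinite subwalk whose letters all have the same sign. A closed walk $u$ of positive length defines a periodic walk $\per{u}$.

\begin{definition}
A nonempty interval $[i,j]\subseteq E$, possibly infinite, is an \emph{occurrence} of the subwalk that it supports. It is a \emph{quotient occurrence} if $\eps_i\le0\le\eps_{j+1}$, and a \emph{submodule occurrence} if $\eps_i\ge0\ge\eps_{j+1}$. We call $i$ and $j+1$ its \emph{bordering slots}. At an infinite endpoint there is no bordering slot and no condition.
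\end{definition}

For a finite walk $u$, we write $u^+$ and $u^-$ for its extensions on the right by a direct and by an inverse letter. The notations ${}^+u$, ${}^+u^-$ and so on are analogous. Each such extension is unique if it exists. An extension that does not exist belongs to no set, and every numerical function is taken to vanish on it.

A set of finite walks is \emph{non-kissing} if there is no $u$ such that it contains both ${}^+u^-$ and ${}^-u^+$. We denote by $L(w)$ the set of finite subwalks of $w$ and $w^{-1}$, and by $L_\infty(w)$ the set of finite walks $u$ such that $u$ or $u^{-1}$ occurs infinitely often in $w$.

\subsection{Flows and cutting walks}

The next construction is a version of the flow algorithm of Berggren \cite{Be}.

\begin{definition}
A \emph{flow} is a function $r:Q_1\to\mathbb R_{\ge0}$, extended to letters by $r(\alpha^{-1})=r(\alpha)$, such that $r({}^+p)+r({}^-p)=r(p^+)+r(p^-)$ for every state $p$. We set
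\[
\theta_r(p)=r(p^+)-r({}^+p)=r({}^-p)-r(p^-).
\]
\end{definition}

Since $\theta_r(p)=\theta_r(\bar p)$, we may view $\theta_r$ as a function on $Q_0$. It is linear in $r$. For a finite walk $u$, let $\theta_r(u)$ be the sum of $\theta_r$ over the states of $u$, with multiplicities.

Translation by $\theta_r(p)$ maps the interval $(-r({}^-p),r({}^+p))$ onto $(-r(p^-),r(p^+))$. Consider the finite union of open intervals
\[
Y_r=\{(c,y)\mid c\text{ is a letter and }0<\eps(c)y<r(c)\}.
\]
For $(c,y)\in Y_r$, let $y'=y+\theta_r(t(c))$. If $y'\ne0$, there is a unique letter $c'$ leaving $t(c)$ with $(c',y')\in Y_r$, and we put $T_r(c,y)=(c',y')$. If $y'=0$, we leave $T_r(c,y)$ undefined.

The map $T_r$ is an interval exchange: it is a bijection between two cofinite subsets of $Y_r$ and is locally a translation. In particular it preserves Lebesgue measure. The points outside its image are those $(c,y)$ with $y=\theta_r(s(c))$. The involution $(c,y)\mapsto(c^{-1},-y)$ conjugates $T_r$ to $T_r^{-1}$. All but countably many points lie on a \emph{full orbit}, meaning an orbit indexed by $\mathbb Z$.

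\begin{definition}
A \emph{cutting walk} of $r$ is the sequence of letters along a full orbit of $T_r$. The \emph{language} $L(r)$ is the set of finite subwalks of cutting walks. The flow $r$ is \emph{irrational} if it is nonzero and has no periodic cutting walk.
\end{definition}

Let $u=c_1\cdots c_n$ be a walk with $n\geq1$. The points whose forward orbit begins with the letters $c_1,\dots,c_n$ form an open interval, possibly empty. Let $m_r(u)$ be its length. For a state $p$, put $m_r(p)=r(p^+)+r(p^-)$. Then $L(r)$ is the support of $m_r$. Moreover, $m_r$ is a \emph{weight}, by which we mean a nonnegative function $m$ on finite walks such that
\[
m(u)=m(u^{-1})=m(u^+)+m(u^-)=m({}^+u)+m({}^-u).
\]
The restriction of any weight to the letters is a flow. By following the second coordinate along an orbit, we see that
\begin{equation}\label{eq:signs}
{}^+u^-\in L(r)\ \Rightarrow\ \theta_r(u)<0,\qquad\quad
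{}^-u^+\in L(r)\ \Rightarrow\ \theta_r(u)>0.
\end{equation}

\begin{lemma}\label{lem:weights}
For every flow $r$, the function $m_r$ is the unique weight that extends $r$ and has non-kissing support. Each $m_r(u)$ is continuous in $r$. If $u=\alpha_1\cdots\alpha_n$ is a walk made of direct letters, then $m_r(u)=\min_i r(\alpha_i)$.
\end{lemma}

\begin{proof}
The support of $m_r$ is non-kissing by \eqref{eq:signs}. Let $m$ be any weight with non-kissing support. We have
\[
m({}^+u)=m({}^+u^+)+m({}^+u^-),\qquad m(u^+)=m({}^+u^+)+m({}^-u^+),
\]
and one of $m({}^+u^-)$, $m({}^-u^+)$ is zero. Hence $m({}^+u^+)=\min\{m({}^+u),m(u^+)\}$. The values on the other three two-sided extensions of $u$ follow by subtraction. Every walk of length at least two is a two-sided extension, so all the assertions follow by induction on the length.
\end{proof}

\subsection{Heights and characteristic walks}

\begin{definition}
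A system of \emph{$r$-heights} on a walk $w$ is a family of real numbers $h_i$, indexed by the slots, such that
\begin{equation}\label{eq:rec}
h_{i+1}=h_i+\theta_r(p_i)\quad\text{for all } i\in E,
\end{equation}
with $h_i\ge0$ whenever $\eps_i\ge0$, and $h_i\le0$ whenever $\eps_i\le0$. The walk is \emph{$r$-semistable} if it has $r$-heights. It is \emph{$r$-stable} if it has $r$-heights that are nonzero at every letter. A \emph{characteristic walk} of $r$ is an $r$-stable walk that is finite or one-sided infinite.
\end{definition}

End slots have height zero. Reversing and negating the heights of $w$ gives heights on $w^{-1}$. Hence each statement below about right ends also holds for left ends. A cutting walk is stable, with bounded heights given by the second coordinates along its orbit.

\begin{remark}\label{rem:det}
A slot of nonzero height carries a letter, and this letter is determined by the sign of the height together with either adjacent state. Therefore the pair $(p_i,h_i)$ determines the walk and its heights on both sides of $p_i$, as far as the nearest slots of height zero. In particular, two stable walks that share such a pair coincide.

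It follows that at most one characteristic walk starts at a given state, and at most one ends there. To compute the former, start at height $0$, add $\theta_r$ at each state, follow the letter that has the sign of the result, and stop if the result is $0$. If a required letter does not exist, then no characteristic walk starts at that state.
\end{remark}

\begin{lemma}\label{lem:bound}
Let $w$ be a zigzag with $r$-heights $h$. Then $|h_i|\le r(c_i)$ at every letter. If $w$ is infinite to the right and $h_j\ne0$ for all $j\ge i$, then $(c_j,h_j)_{j\ge i}$ is a forward orbit of $T_r$. In particular, a double-infinite $r$-stable zigzag is a cutting walk.
\end{lemma}

\begin{proof}
Suppose that $c_i$ is direct and $\delta=h_i-r(c_i)\ge0$. Then $h_{i+1}=r(p_i^+)+\delta$. If this is nonzero, then $c_{i+1}$ is direct and $h_{i+1}-r(c_{i+1})=\delta$. As $w$ is a zigzag, repeating this step leads to a slot $j>i$ with $h_j=0$, which forces $\delta=0$. Inverse letters are treated in the same way. Thus $|h_i|\le r(c_i)$, and equality requires a later slot of height zero. The other assertions follow from the definition of $T_r$.
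\end{proof}

\begin{lemma}\label{lem:rigid}
Let $w$ be a walk with bounded $r$-heights $h$.
\begin{enumerate}
\item If $h$ is nonzero at every letter and $w$ has a periodic end of period $n$, then $w$ and $h$ are periodic of period $n$.
\item Let $w'$ be a walk with $r$-heights $h'$ that agrees with $w$ on an interval $[i_0,\infty)$. If the right end of $w$ is not periodic, then $h_i=h'_i$ for all $i\geq i_0$.
\end{enumerate}
In particular, if $w$ is aperiodic, then $h$ is its only system of $r$-heights.
\end{lemma}

\begin{proof}
(1) Along the periodic end, $h_{i+n}-h_i$ is constant by \eqref{eq:rec}. It is zero because $h$ is bounded. Now apply Remark~\ref{rem:det} to $w$ and its shift by $n$.

(2) The difference $\delta=h'_i-h_i$ is constant for $i\ge i_0$. Suppose that $\delta\ne0$. Since $h$ is bounded, there are $j>i>i_0$ with $p_i=p_j$ and $|h_i-h_j|<|\delta|$. Then $h_i+\sigma\delta=h_j+\sigma'\delta$ for some $\sigma,\sigma'\in(0,1)$. Beyond $i_0$, the sequences $h+\sigma\delta$ and $h+\sigma'\delta$ satisfy \eqref{eq:rec} and lie strictly between $h$ and $h'$. So they are nonzero there and have the signs of the letters. As in Remark~\ref{rem:det}, we get $c_{i+l}=c_{j+l}$ for all $l\ge1$, a contradiction.

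The last assertion is clear if $w$ has an end slot, and follows from (2) otherwise.
\end{proof}

By (1), a nonzero flow $r$ is irrational exactly when $T_r$ has no periodic point, and then all of its cutting walks are aperiodic. We next show that semistability can be read from the language.

\begin{prop}\label{prop:semistable}
Let $r$ be a flow. A zigzag $w$ fails to be $r$-semistable if and only if there is a finite walk $u$ such that either
\begin{enumerate}
\item $u$ has a quotient occurrence in $w$ and ${}^+u^-\in L(r)$, or
\item $u$ has a submodule occurrence in $w$ and ${}^-u^+\in L(r)$.
\end{enumerate}
\end{prop}

\begin{proof}
In a semistable walk, a finite quotient occurrence $[i,j]$ of $u$ gives $\theta_r(u)=h_{j+1}-h_i\ge0$, and a submodule occurrence gives $\theta_r(u)\le0$. By \eqref{eq:signs}, neither (1) nor (2) can hold.

Conversely, suppose that $w$ is not semistable. The solutions of \eqref{eq:rec} form a family $g+t$ with $t\in\mathbb R$. Each slot with $\eps_l\ge0$ imposes a lower bound on $t$, and each slot with $\eps_l\le0$ imposes an upper bound. Both kinds occur, as $w$ is a zigzag. Since no $t$ satisfies them all, some lower bound exceeds some upper bound. Choose $t$ strictly between these two, in such a way that no term of $h=g+t$ is zero.

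Call a slot $l$ \emph{high} if $h_l>0\ge\eps_l$, and \emph{low} if $h_l<0\le\eps_l$. By the choice of $t$, both kinds exist. Take a high slot and a low slot at minimal distance. They border an occurrence $[i,j]$ of a finite walk $u$, and $h_l$ has the sign of $c_l$ for $i<l\le j$. Suppose that $i$ is high and $j+1$ is low. Then $[i,j]$ is a quotient occurrence.

We claim that $h_i<r({}^+p_i)$. If $h_l\ge r({}^+p_l)$ for some $l\in[i,j]$, then $h_{l+1}\ge r(p_l^+)\ge0$. When $l<j$, the letter $c_{l+1}$ is therefore direct, and $h_{l+1}\ge r({}^+p_{l+1})$. So if the claim were false, induction would give $h_{j+1}\ge0$, although $j+1$ is low.

By the claim, there is a direct letter $c$ entering $p_i$ with $(c,h_i)\in Y_r$. The orbit of this point has second coordinates $h_i,\dots,h_{j+1}$, so it begins with the letters of ${}^+u^-$. Thus (1) holds. If instead $i$ is low and $j+1$ is high, the same argument with the signs exchanged gives (2).
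\end{proof}

\begin{lemma}\label{lem:language}
Two irrational flows with the same language have the same stable zigzags.
\end{lemma}

\begin{proof}
They have the same semistable zigzags, by Proposition~\ref{prop:semistable}. Let $r$ be irrational, let $w$ be a zigzag with $r$-heights $h$, and let $c_i$ be a direct letter of $w$. We show that $h_i>0$ if and only if there is a slot $j>i$ with $\eps_j\ge0$ and $(c_i\cdots c_{j-1})^-\in L(r)$. Applying this to $w$ and $w^{-1}$ proves the lemma.

Given such a $j$, a cutting walk containing $(c_i\cdots c_{j-1})^-$ has heights $g$ with $g_i>0$ and $g_j<0\le h_j$. Since $h_i-g_i=h_j-g_j$, we get $h_i>0$.

Conversely, let $h_i>0$. By Lemma~\ref{lem:bound}, we can choose $y\in(0,h_i)$ such that $(c_i,y)$ lies on a full orbit. Its cutting walk $z$ is aperiodic and has heights $g$ with $g_i=y<h_i$. By Lemma~\ref{lem:rigid}(2), there is a first slot $j>i$ at which $z$ and $w$ differ, and $g_j<h_j$. If $g_j>0$ or $\eps_j<0$, then $g_j$ and $h_j$ would have the same nonzero sign, and the two walks would carry the same letter at $j$. Hence $g_j<0$ and $\eps_j\ge0$, as required.
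\end{proof}

\begin{lemma}\label{lem:ray}
If a flow $r$ has a cutting walk that is not periodic, then it has a right-infinite characteristic walk all of whose finite subwalks lie in $L(r)$.
\end{lemma}

\begin{proof}
Consider the finitely many points $(c,\theta_r(s(c)))$ of $Y_r$ outside the image of $T_r$. If one of them has an infinite forward orbit, then the letters of this orbit form the required walk.

Otherwise, only finitely many points have a terminating backward orbit. A point on the orbit of the given cutting walk $z$ then lies in an open interval $J$ on which every $T_r^{-n}$ with $n\geq 0$ is defined. By continuity, the letter of $T_r^{-n}$ is constant on $J$. Any other point of $J$ on a full orbit thus gives a cutting walk with the same left end as $z$ but with different heights. By Lemma~\ref{lem:rigid}, the walk $z$ is periodic, a contradiction.
\end{proof}

\section{Combinatorics of string algebras}\label{sec:strings}

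\subsection*{Notations and conventions}
The field $k$ is algebraically closed. Paths are composed from left to right, modules are right modules, and quivers need not be connected.

\subsection{Strings and bands}

Let $I$ be an admissible ideal of $kQ$ generated by paths. Then $A=kQ/I$ is a \emph{string algebra} if each vertex has at most two incoming and at most two outgoing arrows, and each arrow $\alpha$ admits at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin I$. It is \emph{gentle} if, in addition, $I$ is generated by paths of length two, and each arrow begins at most one and ends at most one of these paths. A \emph{string} is a finite or infinite word of composable letters that has no factor $cc^{-1}$, and such that neither it nor its inverse contains a path in $I$.

At each vertex, the nonzero products $\alpha\beta$ form a partial matching between the incoming and the outgoing arrows. We can therefore choose sides so that $t(\alpha)=s(\beta)$ whenever $\alpha\beta\notin I$. This amounts to choosing the sign functions of \cite{BR}. If $A$ is gentle, we can and do also require that $t(\alpha)\neq s(\beta)$ for each path $\alpha\beta\in I$. We regard the states as the strings of length zero.

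The strings are now precisely the walks $w$ such that neither $w$ nor $w^{-1}$ contains a path in $I$. They are zigzags, because $I$ is admissible. If $A$ is gentle, then every walk is a string. Conversely, take any quiver with a choice of sides, and an admissible monomial ideal containing the paths of length two that are not walks. These define a string algebra, which is gentle if those paths generate the ideal.

A \emph{band} is a closed walk $b$ of positive length that is not a proper power and for which $\per b$ is a string. It is a \emph{brick band} if $L(\per b)$ is non-kissing. By \cite{Kr}, this is equivalent to its quasi-simple band modules being bricks; see also \cite[Section~2]{KS}.

\subsection{String modules and bricks}

For a string $w$, the \emph{string module} $M(w)$ has a basis $(e_i)_{i\in E}$, where $e_i$ lies at the vertex under $p_i$. We have $e_{i-1}\alpha=e_i$ if $c_i=\alpha$, and $e_i\alpha=e_{i-1}$ if $c_i=\alpha^{-1}$. All other actions of arrows are zero. As in \cite{DMP,KS}, this is the direct sum version of the module. We call $w$ a \emph{string brick} if $M(w)$ is a brick.

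A \emph{graph map} from $w$ to $w'$ consists of a quotient occurrence in $w$, a submodule occurrence in $w'$ or $(w')^{-1}$, and a shift that identifies the two subwalks. It defines a nonzero homomorphism $M(w)\to M(w')$, which matches the basis vectors of the two occurrences and kills the other ones. The next criterion is known \cite{CB1,CB2,DMP,KS}. We include a proof in our notation.

\begin{prop}\label{prop:graph}
A string $w$ is a brick if and only if the identity is the only graph map from $w$ to itself. Two string bricks $w,w'$ define isomorphic modules only if $w'=w^{\pm1}$.
\end{prop}

\begin{proof}
Let $f:M(w)\to M(w')$ be a homomorphism, and consider a nonzero entry of its matrix. After inverting and reindexing $w'$ if necessary, this entry is $f_{ll}$, where $p_l=p'_l$. Let $[i,j]$ be the maximal interval containing $l$ on which $w$ and $w'$ agree. Since $f$ commutes with the arrows, its diagonal entries are constant on $[i,j]$.

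Suppose that $j$ is finite. If $c_{j+1}=\alpha^{-1}$, then $f(e_j)\in M(w')\alpha$, while $e'_j$ is not among the basis vectors that span $M(w')\alpha$. If $c'_{j+1}=\alpha$, then $e_j\alpha=0$, while $e'_j\alpha=e'_{j+1}$. Either case gives $f_{jj}=0$, which is false. So $\eps_{j+1}\ge0\ge\eps'_{j+1}$. The left endpoint is symmetric. Thus every nonzero entry of $f$ lies on a graph map, along which the entries are constant. In particular, $\End_A(M(w))=k$ if the identity is the only graph map.

Any other graph map from $w$ to itself is either non-invertible or a nontrivial shift $\sigma$ of a periodic string. In the second case $1-\sigma$ is nonzero, and it is not surjective because the vectors in its image have coordinate sum zero. This proves the first assertion.

Finally, if $M(w)\cong M(w')$ are bricks, then $\Hom_A(M(w),M(w'))$ is one-dimensional and contains a graph map. This graph map is an isomorphism, so $w'=w^{\pm1}$.
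\end{proof}

\begin{lemma}\label{lem:brick}
Let $w$ be a string brick.
\begin{enumerate}
\item If a finite walk $u$ has a quotient occurrence in $w$, then ${}^+u^-\notin L(w)$. If it has a submodule occurrence, then ${}^-u^+\notin L(w)$. In particular, $L(w)$ is non-kissing.
\item The string $w$ is aperiodic.
\item There is no periodic walk $z$ with $L(z)\subseteq L(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Inversion preserves both types of occurrences. So a counterexample would give a graph map other than the identity.

(2) Suppose that the right end of $w$ has period $n$. Let $[i,\infty)$ be the maximal interval of this form on which $w$ agrees with its shift by $n$. If $i=-\infty$, the shift is a graph map. Otherwise $\eps_i\neq\eps_{i+n}$, so one of $[i,\infty)$ and $[i+n,\infty)$ is a quotient occurrence and the other is a submodule occurrence. Both cases contradict Proposition~\ref{prop:graph}. For the left end, use $w^{-1}$.

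(3) Suppose that $z$ is such a walk, with letters $d_l$ and period $n$. After inverting and reindexing $w$ if necessary, there is a maximal interval $[i,j]$ on which $w$ and $z$ agree, with $j-i\ge n$. It is finite by (2). By maximality, $\eps_i\ne\eps(d_i)$ and $\eps_{j+1}\ne\eps(d_{j+1})$.

If $d_i$ and $d_{j+1}$ have opposite signs, then the subwalk on $[i,j]$ contradicts (1). If both are direct, then $\eps_i,\eps_{j+1}\le0$, while the letters $c_{j-n+1}=d_{j+1}$ and $c_{i+n}=d_i$ are direct. So $[i,j-n]$ is a quotient occurrence and $[i+n,j]$ is a submodule occurrence of the same walk in $w$. If both are inverse, the two roles are exchanged. In either case $w$ is not a brick.
\end{proof}

\section{Classification of infinite string bricks}\label{sec:main}

From now on $A=kQ/I$ is a string algebra, with sides chosen as in Section~\ref{sec:strings}.

\begin{definition}
A flow $r$ is \emph{admissible} if every path in $I$ that is a walk contains an arrow $\alpha$ with $r(\alpha)=0$. A \emph{slope} is an admissible irrational flow. Two slopes are \emph{equivalent} if they have the same language.
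\end{definition}

By Lemma~\ref{lem:weights}, a flow $r$ is admissible if and only if $L(r)$ consists of strings. Over a gentle algebra, every flow is admissible.

\begin{lemma}\label{lem:maps}
Let $r$ be a flow and let $w$ be an aperiodic $r$-semistable string. Every graph map from $w$ to itself preserves heights, and the slots bordering its two occurrences have height zero. In particular, every $r$-stable string that is not periodic is a brick.
\end{lemma}

\begin{proof}
Index $w$ and $w'=w^{\pm1}$ so that both occurrences are $[i,j]$, and let $h,h'$ be the heights. The difference $\delta=h-h'$ is constant on the slots from $i$ to $j+1$. If $i$ is finite, then $h_i\le0\le h'_i$, so $\delta\le0$. If $j$ is finite, then $h_{j+1}\ge0\ge h'_{j+1}$, so $\delta\ge0$. Thus $\delta=0$ when $[i,j]$ is finite. When it is infinite, $\delta=0$ by Lemmas~\ref{lem:bound} and~\ref{lem:rigid}(2). The same inequalities now show that the bordering heights vanish.

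A stable string that is not periodic is aperiodic, by Lemma~\ref{lem:rigid}(1). Only its end slots have height zero, so both occurrences in a graph map are the whole string. As the string is not periodic and differs from its inverse, the graph map is the identity.
\end{proof}

We now glue stable strings along letters of height zero. Let $r$ be a slope. A \emph{characteristic string} is a characteristic walk of $r$ that is a string. By Remark~\ref{rem:det}, there are at most $2|Q_0|$ of them up to inversion.

\begin{definition}
The vertices of the quiver $Q^r$ are the pairs $[S]=\{S,S^{-1}\}$, where $S$ is a characteristic string. The two states over $[S]$ are $S$ and $S^{-1}$. The vertex $[S]$ is \emph{infinite} if $S$ is infinite.

The arrows of $Q^r$ are those $\alpha\in Q_1$ for which there are characteristic strings $S,S'$ such that $S\alpha S'$ is a string. Here $S$ ends at the state $s(\alpha)$ and $S'$ starts at the state $t(\alpha)$, so both are unique. In $Q^r$, the arrow $\alpha$ leaves the state $S$ and enters the state $S'$. This is a choice of sides for $Q^r$.

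For a walk $x$ in $Q^r$ with states $S_i$ and letters $c_i$, let
\[
\Phi_r(x)=\cdots S_{i-1}\,c_i\,S_i\,c_{i+1}\,S_{i+1}\cdots,
\]
which is a walk in $Q$. Let $I_r$ be the ideal of $kQ^r$ generated by the paths of length two that are not walks, and by the paths $x$ that are walks but for which $\Phi_r(x)$ is not a string. The \emph{reduced algebra} of $r$ is $A_r=kQ^r/I_r$.
\end{definition}

No letter leaves a right-infinite state, and no letter enters a left-infinite one. Hence an infinite vertex can only be the first or the last vertex of a walk in $Q^r$. By Lemma~\ref{lem:ray}, there is always an infinite vertex.

\begin{prop}\label{prop:reduced}
Let $r$ be a slope.
\begin{enumerate}
\item The algebra $A_r$ is a finite dimensional string algebra. It is gentle if $A$ is.
\item The map $\Phi_r$ is a bijection from the finite strings of $A_r$ onto the strings of $A$ that have $r$-heights with a finite nonempty set of zeros.
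\item A finite string $x$ is a brick over $A_r$ if and only if $\Phi_r(x)$ is a brick over $A$.
\end{enumerate}
\end{prop}

\begin{proof}
By the definition of the vertices and arrows, all generators of $I_r$ have length at least two. If $\Phi_r(x)$ contains a path $\pi\in I$, then the letters of $x$ that lie in $\pi$ form a direct subwalk $x'$ such that $\Phi_r(x')$ contains $\pi$. Hence $x'\in I_r$. Conversely, if a walk $x$ contains a path in $I_r$, then $\Phi_r(x)$ is not a string. Since $\Phi_r$ commutes with inversion, a walk $x$ is a string for $(Q^r,I_r)$ if and only if $\Phi_r(x)$ is a string for $A$. Note also that the heights of the $S_i$ combine into heights on $\Phi_r(x)$, which vanish exactly at the letters of $x$ and at the end slots.

(1) By Section~\ref{sec:strings}, and since every walk is a string when $A$ is gentle, it is enough to bound the length of the paths outside $I_r$. Suppose that there is no bound. Each state is left and entered by at most one direct letter, so there is then a closed direct walk $x$ all of whose powers lie outside $I_r$. The string $\Phi_r(\per x)$ is periodic, and it has periodic heights that vanish only at direct letters. Adding a small positive constant to these heights shows that it is stable. By Lemma~\ref{lem:bound} it is a periodic cutting walk, which is impossible since $r$ is irrational.

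(2) Let $x$ be a finite string. Each infinite end of $\Phi_r(x)$ is an end of a characteristic string, so $\Phi_r(x)$ is aperiodic by Lemma~\ref{lem:rigid}(1). Its heights are therefore unique. Their zeros form a finite nonempty set and determine $x$. Conversely, suppose that a string has heights with a finite nonempty set of zeros. Deleting its letters of height zero leaves finitely many characteristic strings, so it lies in the image of $\Phi_r$.

(3) Every graph map from $x$ to itself gives one from $\Phi_r(x)$ to itself. Conversely, take a graph map from $\Phi_r(x)$ to itself. By Lemma~\ref{lem:maps}, its two occurrences are bordered by zeros of the heights, and it matches the zeros inside them. So the occurrences are unions of whole characteristic strings, which are matched one by one. Hence the graph map comes from a graph map of $x$. The identities correspond to each other, and Proposition~\ref{prop:graph} applies.
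\end{proof}

The key step is to show that every infinite string brick has a slope. We obtain it from the frequencies of the subwalks along the ends of the string.

\begin{prop}\label{prop:slope}
Let $w$ be an infinite string brick. There is a slope $r$ with $L(r)=L_\infty(w)$ such that $w$ has $r$-heights with only finitely many zeros.
\end{prop}

\begin{proof}
We first show that any nonzero weight $m$ supported in $L(w)$ equals $m_r$ for a slope $r$, and that $w$ is then $r$-semistable. By Lemma~\ref{lem:brick}(1), the support of $m$ is non-kissing. So $m=m_r$ by Lemma~\ref{lem:weights}, where $r$ is the restriction of $m$ to the letters. Since $L(r)\subseteq L(w)$, the flow $r$ is admissible, and it is irrational by Lemma~\ref{lem:brick}(3). Finally, $w$ is $r$-semistable by Lemma~\ref{lem:brick}(1) and Proposition~\ref{prop:semistable}.

Suppose that $w$ is infinite to the right, say $[1,\infty)\subseteq E$. Let $\nu_N(u)$ be the number of occurrences of a finite walk $u$ in $w$ that start in $[1,N]$. By a diagonal argument, the limit
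\[
m(u)=\lim_N\frac{\nu_N(u)+\nu_N(u^{-1})}{N}
\]
exists for all $u$ along some subsequence of the integers $N$. We have $\nu_N(u^+)+\nu_N(u^-)=\nu_N(u)$, while $\nu_N({}^+u)+\nu_N({}^-u)$ differs from $\nu_N(u)$ by at most one. Thus $m$ is a weight supported in $L_\infty(w)$. It is nonzero, since its values on the states sum to $2$. Let $r'$ be the corresponding slope, and let $h'$ be the $r'$-heights of $w$.

We claim that $h'$ has only finitely many zeros in $[1,\infty)$. Suppose not. Between two consecutive zeros lies a finite characteristic string, and there are only finitely many of these. So there is an $n$ such that, far enough to the right, any $n$ consecutive slots contain a zero.

Let $z$ be a cutting walk of $r'$. For each $l$, the subwalk of $z$ on $[-l,l]$ has positive weight, so it or its inverse occurs arbitrarily far to the right in $w$. One of these alternatives holds for infinitely many $l$, and hence for all $l$. After replacing $z$ by $z^{-1}$ if necessary, it is the first. For each $l$, transport $h'$ from such a distant occurrence to the slots of $z$ in $[-l,l]$. These values are uniformly bounded by Lemma~\ref{lem:bound}. So a subsequence converges, slot by slot, to a system of $r'$-heights on $z$. This system vanishes at one of the slots $1,\dots,n$. But $z$ is an aperiodic cutting walk, so by Lemma~\ref{lem:rigid} its only system of heights vanishes nowhere. This proves the claim.

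If $w$ is infinite to the left, the same argument for $w^{-1}$ gives a slope $r''$ with $L(r'')\subseteq L_\infty(w)$, and $r''$-heights $h''$ on $w$ with finitely many zeros along the left end. If $w$ is not infinite on one of the two sides, take the corresponding flow and heights to be zero.

The weight $m_{r'}+m_{r''}$ is nonzero and supported in $L_\infty(w)$. By the first paragraph, $r=r'+r''$ is a slope with $L(r)\subseteq L_\infty(w)$. The family $h=h'+h''$ is a system of $r$-heights on $w$. Since $h'_i$ and $h''_i$ never have opposite signs, $h$ has finitely many zeros. By Lemma~\ref{lem:bound}, applied to $w$ and $w^{-1}$, each infinite end of $w$ eventually follows an orbit of $T_r$. Hence $L_\infty(w)\subseteq L(r)$.
\end{proof}

We can now assemble the classification.

\begin{theorem}\label{thm:main}
Let $A$ be a string algebra and let $w$ be an infinite string over $A$. Then $M(w)$ is a brick if and only if there is a slope $r$ for which one of the following holds.
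\begin{enumerate}
\item The string $w$ is the cutting walk of a full orbit of $T_r$.
\item We have $w=\Phi_r(x)$, where $x$ is a finite string brick over $A_r$ that starts or ends at an infinite vertex.
\end{enumerate}
Moreover, $r$ can be chosen with $L(r)=L_\infty(w)$, which determines it up to equivalence. Equivalent slopes have the same cutting walks, the same algebra $A_r$ and the same map $\Phi_r$. For given $w$ and $r$, the two cases exclude each other, and the orbit in \textup{(1)} or the string $x$ in \textup{(2)} is unique.
\end{theorem}

\begin{proof}
The walks in (1) are strings, because $r$ is admissible, and they are bricks by Lemma~\ref{lem:maps}. Those in (2) are infinite string bricks by Proposition~\ref{prop:reduced}.

Conversely, let $w$ be a brick, and take the slope and the heights given by Proposition~\ref{prop:slope}. If the heights have no zero, then $w$ is double-infinite and stable, so (1) holds by Lemma~\ref{lem:bound}. Otherwise, $w=\Phi_r(x)$ for a finite string brick $x$, by Proposition~\ref{prop:reduced}. Since $w$ is infinite, $x$ starts or ends at an infinite vertex.

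By Lemma~\ref{lem:language}, equivalent slopes have the same stable strings. So they have the same cutting walks and the same characteristic strings, and the latter determine $A_r$ and $\Phi_r$. The final assertion holds because the aperiodic string $w$ has only one system of $r$-heights.
\end{proof}

\begin{example}\label{ex:kronecker}
Let $A$ be the double-Kronecker algebra, with arrows $\alpha_1,\alpha_2:1\to2$ and $\beta_1,\beta_2:2\to3$, and with $I=\langle\alpha_1\beta_1,\alpha_2\beta_2\rangle$. Put $a=\alpha_1^{-1}\alpha_2$ and $b=\beta_1\beta_2^{-1}$. These are closed walks at the same state $p$. The flows are given by $r(\alpha_1)=r(\alpha_2)=\xi$ and $r(\beta_1)=r(\beta_2)=\eta$, and $\theta_r=(\xi,\eta-\xi,-\eta)$.

Consider an orbit that leaves $p$ at height $y\in(-\xi,\eta)$. If $y<0$, it reads $a$ and next leaves $p$ at height $y+\eta$. If $y>0$, it reads $b$ and next leaves $p$ at height $y-\xi$. This is a rotation of a circle. So $r$ is a slope exactly when $\xi,\eta>0$ and $\xi/\eta$ is irrational. Up to inversion, its cutting walks are the cutting words of the lines of slope $\xi/\eta$ that avoid $\mathbb Z^2$.

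Up to inversion there are four characteristic strings. They are $U=\alpha_2\beta_1$, $V=\alpha_1\beta_2$, the characteristic Sturmian word $C$ of slope $\xi/\eta$ in $a,b$, and the same word $C'$ in $a^{-1},b^{-1}$. The algebra $A_r$ is given by the oriented cycle
\[
[C]\xrightarrow{\ \beta_2\ }[U]\xrightarrow{\ \alpha_1\ }[C']\xrightarrow{\ \beta_1\ }[V]\xrightarrow{\ \alpha_2\ }[C]
\]
with the relations $\alpha_1\beta_1$ and $\alpha_2\beta_2$. It has ten strings up to inversion, and all are bricks. Eight of them meet an infinite vertex. Writing $C^T$ for the reversal of the word $C$, their images are, up to inversion,
\[
C,\quad C',\quad \alpha_2bC,\quad \alpha_1b^{-1}C',\quad \beta_2^{-1}aC,\quad \beta_1^{-1}a^{-1}C',\quad C^TabC,\quad C^TbaC.
\]
The last two are the Sturmian words of a line through a lattice point. This recovers the main theorem of \cite{DMP}.
\end{example}

The next two examples show behavior that does not occur over the double-Kronecker algebra.

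\begin{example}
Take the gentle algebra with arrows $\alpha_i,\beta_i:i\to i+1$ for $1\le i\le5$, and with the relations $\alpha_i\alpha_{i+1}$ and $\beta_i\beta_{i+1}$. Give the five pairs of arrows the values $\xi,\eta,0,\xi',\eta'$, where $\xi/\eta$ and $\xi'/\eta'$ are arbitrary positive irrational numbers. This defines a slope $r$. The quiver $Q^r$ consists of two copies of the cycle in Example~\ref{ex:kronecker}, joined by $\alpha_3$ and $\beta_3$ at finite vertices. The arrow $\alpha_3$ is the middle letter of a string of length three between infinite vertices. This string visits four distinct vertices, so it is a brick. Its image under $\Phi_r$ is a double-infinite brick whose two ends are Sturmian words of unrelated slopes.
\end{example}

\begin{example}
Take the quiver $1\xrightarrow{\alpha}2\xrightarrow{\beta}3$ with a loop $\gamma_i$ at each vertex $i$, and let $I=\langle\alpha\beta,\gamma_1^2,\gamma_2^2,\gamma_3^2\rangle$. The algebra is gentle. Let $r$ take the values $\xi,2\xi,\xi+\eta,2\eta,\eta$ on $\gamma_1,\alpha,\gamma_2,\beta,\gamma_3$, where $\xi,\eta>0$ and $\xi/\eta$ is irrational. Again $\theta_r=(\xi,\eta-\xi,-\eta)$. The height $y$ at which an orbit leaves $s(\beta)$ evolves by the rotation that adds $2\eta$ if $y<0$ and subtracts $2\xi$ if $y>0$. So $r$ is a slope.

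An orbit that leaves $s(\beta)$ at height $y$ returns to $s(\beta)$ unless $y\in\{-\xi,\eta,\pm(\xi+\eta)\}$. Along the characteristic string $S$ that begins with $\alpha$, the values of $y$ have the form $2n\eta-(2l+1)\xi$ with $n\ge1$. They avoid this set and are nonzero, so $S$ is infinite. Now $\gamma_1$ is a loop of $Q^r$ at $[S]$, and a loop is not a string brick. Hence $w=S^{-1}\gamma_1S$ is not a brick.

However, $w$ is aperiodic. Also $L(w)$ is non-kissing by Lemma~\ref{lem:maps}, since $w$ has only one slot of height zero. These two properties characterize the double-infinite string bricks over the double-Kronecker algebra \cite{DMP}, but not over all gentle algebras.
\end{example}

\subsection*{Some related work on flows and interval exchanges}

For gentle algebras, our flows are the vortices of Berggren \cite{Be}; see also \cite{AB+}. His flow algorithm decomposes a flow into finite routes and bands whenever this is possible, and in particular when the flow is rational. Slopes are flows at the opposite extreme. Geometrically, a flow is a measure on a train track, and $T_r$ is a form of the linear involutions of Danthony and Nogueira \cite{DN}.

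The non-kissing condition is analogous to the order conditions that characterize the languages of interval exchanges, due to Ferenczi and Zamboni \cite{FZ}, Belov and Chernyatiev \cite{BC}, and Ferenczi, Hubert and Zamboni \cite{FHZ}. The idea of recovering an exchange from frequencies comes from that literature. The two cases of Theorem~\ref{thm:main} were suggested by the decomposition of a geodesic lamination into minimal sublaminations and isolated leaves \cite{CaB}. Non-crossing infinite strings also appear in the classification of torsion classes by Chan and Demonet \cite{CD}. Finally, heights are modeled on King's stability \cite{Ki}, and $A_r$ is an analogue of the $\tau$-tilting reduction of Jasso \cite{Ja}. Our proofs do not depend on these results.

\section{Brick bands and the existence of infinite string bricks}\label{sec:bands}

For a flow $r$ and a state $p$ over a vertex $v$, put $d_r(v)=r(p^+)+r(p^-)$. Let $\operatorname{out}_r(v)$ and $\operatorname{in}_r(v)$ be the sums of $r$ over the arrows that start and end at $v$, respectively. Then $2d_r=\operatorname{out}_r+\operatorname{in}_r$ and $2\theta_r=\operatorname{out}_r-\operatorname{in}_r$. These formulas make sense for all $r\in\mathbb R^{Q_1}$, and we consider the rational bilinear form
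\[
\langle r,r'\rangle=\sum_{v\in Q_0}\theta_r(v)\,d_{r'}(v).
\]

A closed walk $u$ of positive length defines a flow $r_u$, where $r_u(\alpha)$ is the number of letters of $u$ equal to $\alpha^{\pm1}$. The number $d_{r_u}(v)$ counts the visits to $v$ in one period of $\per u$. Hence, if $u$ occurs on $[i,j]$ in a walk with $r$-heights $h$, then
\begin{equation}\label{eq:return}
h_j-h_i=\langle r,r_u\rangle.
\end{equation}

Versions of the next lemma for gentle algebras appear in \cite{DL+,Be}. For another description of brick bands, see \cite{SK}.

\begin{lemma}\label{lem:bands}
If $r$ is an admissible flow with rational values, then each of its cutting walks has the form $\per b$ for a brick band $b$. Conversely, if $b$ is a brick band, then $r_b$ is admissible and $\per b$ is a cutting walk of $r_b$.
\end{lemma}

\begin{proof}
The heights along a cutting walk of $r$ are bounded and lie in a coset of a discrete subgroup of $\mathbb R$. So some pair $(p_i,h_i)$ repeats, and the walk is periodic by Remark~\ref{rem:det}. Its primitive period is a brick band, since $L(r)$ is a non-kissing set of strings.

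Let $b$ be a brick band. Counting the occurrences of $u$ and $u^{-1}$ per period of $\per b$ gives a weight that extends $r_b$ and has support $L(\per b)$. By Lemma~\ref{lem:weights}, we have $L(r_b)=L(\per b)$, so $r_b$ is admissible. On each interval $[-l,l]$, a cutting walk of $r_b$ agrees with one of the finitely many shifts of $\per b$ or of its inverse. Hence it equals one of them. The claim follows, since inverses of cutting walks are cutting walks.
\end{proof}

\begin{theorem}\label{thm:existence}
For a string algebra $A=kQ/I$, the following are equivalent.
\begin{enumerate}
\item There is an infinite string brick.
\item Up to isomorphism, there are $2^{\aleph_0}$ one-sided infinite string bricks and $2^{\aleph_0}$ double-infinite string bricks.
\item There are infinitely many brick bands.
\item There is a brick band of length greater than $2|Q_0|$.
\item There are flows $r,r'$ such that $r+r'$ is admissible and $\langle r,r'\rangle\ne0$.
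\end{enumerate}
\end{theorem}

\begin{proof}
The implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are clear.

(1)$\Rightarrow$(3). By Theorem~\ref{thm:main} there is a slope $r$. Let $z$ be one of its cutting walks, and let $u$ be a finite subwalk of $z$. The flows with the same support as $r$ are admissible, and they form an open subset of a rational subspace of $\mathbb R^{Q_1}$. By the continuity in Lemma~\ref{lem:weights}, some rational flow among them has $u$ in its language. By Lemma~\ref{lem:bands}, $u$ occurs in $\per b$ for some brick band $b$. If there were only finitely many brick bands, then $z$ would agree on every $[-l,l]$ with one of finitely many indexed periodic walks. It would then be periodic, which is false.

(4)$\Rightarrow$(5). Let $b$ be a brick band of length $n>2|Q_0|$. By Lemma~\ref{lem:bands}, $\per b$ is a cutting walk of the admissible flow $r_b$. Let $h$ be the heights along its orbit. There are only $2|Q_0|$ states, so $p_i=p_j$ for some $i,j$ with $0<j-i<n$. We have $h_i\ne h_j$, since otherwise $\per b$ would have period $j-i$ by Remark~\ref{rem:det}. For the closed walk $u$ on $[i,j]$, equation \eqref{eq:return} gives $\langle r_b,r_u\rangle\ne0$. The flow $r_b+r_u$ has the same support as $r_b$, so it is admissible.

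(5)$\Rightarrow$(2). Let $F$ be the rational polyhedral cone of flows whose support is contained in that of $r+r'$. All of these are admissible. The linear span $W$ of $F$ has a basis $r_1,\dots,r_n$ consisting of integral flows in $F$. By (5),
\[
W_0=\{x\in W\mid\langle y,x\rangle=0\text{ for all }y\in W\}
\]
is a proper rational subspace of $W$. Call $\rho\in F$ \emph{generic} if it lies in no proper rational subspace of $W$.

We claim that a generic $\rho$ has a cutting walk that is not periodic. Suppose not. For each cutting walk, choose a closed walk $u$ such that the cutting walk is $\per u$, and let $Y_u\subseteq Y_\rho$ be the union of the full orbits with this cutting walk. The heights on these orbits are periodic by Lemma~\ref{lem:rigid}(1), so $\langle\rho,r_u\rangle=0$ by \eqref{eq:return}. Since $r_u\in F$ is rational and $\rho$ is generic, we get $r_u\in W_0$.

The countably many measurable sets $Y_u$ are invariant under $T_\rho$, and they partition $Y_\rho$ up to a countable set. Let $f:Y_\rho\to\mathbb R^{Q_1}$ send $(\alpha^{\pm1},y)$ to the unit vector of $\alpha$. Writing $|u|$ for the length of $u$, we have $\sum_{l=0}^{|u|-1}f\circ T_\rho^{\,l}=r_u$ on $Y_u$. As $T_\rho$ preserves Lebesgue measure $\lambda$, we obtain
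\[
2\rho=\int_{Y_\rho}f\,d\lambda=\sum_u\frac{\lambda(Y_u)}{|u|}\,r_u\in W_0.
\]
This contradicts genericity and proves the claim.

By Lemmas~\ref{lem:ray} and~\ref{lem:maps}, every generic $\rho$ therefore has a right-infinite $\rho$-stable string $S$, and $S$ is a brick. Let $p_0,p_1,\dots$ be its states. Let $K(S)$ be the subspace of those $x\in W$ for which the sums $\sum_{l<i}\theta_x(p_l)$ are bounded in $i$. For $x=\rho$ these sums are the heights of $S$, so $\rho\in K(S)$.

We have $K(S)\neq W$. Otherwise, for each of $r_1,\dots,r_n$ the sums would be bounded integers. By linearity, the $\rho$-heights of $S$ would take only finitely many values. A pair $(p_i,h_i)$ would then repeat, and Remark~\ref{rem:det} would make the one-sided string $S$ invariant under a nonzero shift, which is absurd.

The curve $t\mapsto\sum_{l=1}^n t^lr_l$, for $t>0$, lies in $F$ and meets each proper subspace of $W$ for only finitely many $t$. So all but countably many $t$ give generic flows, and each string $S$ as above arises from only finitely many $t$. This gives $2^{\aleph_0}$ right-infinite string bricks.

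In particular, there is a slope by Theorem~\ref{thm:main}. It has $2^{\aleph_0}$ full orbits, and by the same theorem they give distinct double-infinite string bricks. There are at most $2^{\aleph_0}$ strings in all, so (2) follows from Proposition~\ref{prop:graph}.
\end{proof}

Condition (5) is a finite test, since it only requires evaluating a bilinear form on generators of finitely many rational cones. For gentle algebras, it has a formulation in terms of finite dimensional modules.

\begin{corollary}
A gentle algebra $A$ has an infinite string brick if and only if it has quasi-simple band modules $M,N$ with
\[
\dim_k\Hom_A(M,N)\ne\dim_k\Hom_A(N,M).
\]
\end{corollary}

\begin{proof}
Every flow is admissible. A flow is a nonnegative circulation on the directed graph of states and letters, so it is a nonnegative combination of simple cycles. These cycles are bands. By symmetrizing under inversion, we see that every flow is a nonnegative combination of flows $r_b$ with $b$ a band. Thus (5) holds if and only if $\langle r_b,r_{b'}\rangle\ne0$ for some bands $b,b'$.

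Let $M,N$ be quasi-simple band modules for $b,b'$. In the minimal projective presentation $P_1\to P_0\to M$, the indecomposable summands of $P_0$ correspond to the peaks ${}^-p^+$ in one period of $\per b$, and those of $P_1$ correspond to the deeps ${}^+p^-$. The number of peaks minus the number of deeps at a vertex $v$ is $\theta_{r_b}(v)$, and $N$ has dimension vector $d_{r_{b'}}$. Therefore
\begin{align*}
\langle r_b,r_{b'}\rangle&=\dim_k\Hom_A(P_0,N)-\dim_k\Hom_A(P_1,N)\\
&=\dim_k\Hom_A(M,N)-\dim_k\Hom_A(N,\tau M).
\end{align*}
The second equality is the formula of Auslander and Reiten \cite[Theorem~1.4]{AR}, valid for all finite dimensional modules. Since $\tau M\cong M$ for band modules \cite{BR}, the result follows.
\end{proof}

\begin{example}
Take an arrow $\alpha:1\to2$ and loops $\gamma_1,\gamma_2$ at the vertices $1,2$, with $I=\langle\gamma_1^2,\gamma_2^2\rangle$. This gentle algebra has infinitely many bands and continuum many aperiodic infinite strings, since the sign of each loop in a walk can be chosen freely. Its flows are the multiples of the flow $r$ with values $1,2,1$ on $\gamma_1,\alpha,\gamma_2$. Here $\theta_r=(1,-1)$ and $d_r=(2,2)$, so $\langle r,r\rangle=0$. By Theorem~\ref{thm:existence}, none of its infinite strings is a brick.
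\end{example}

\end{document}
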